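\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vf}{v_{\rm f}}
\begin{document}

\title{A uniform formula for the speed of thin fronts in steady and oscillating cellular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The speed $\vf$ of a thin front with bare speed $v_0$ is determined in a strong cellular flow of intensity $U$, whose rolls are at rest or oscillate sideways with amplitude $B$ and frequency $\omega$. We prove that $\vf$ is the time average of $\pi U/[2\log(8U/\pi v)]$, where $v=v_0+B\omega\cos\omega t$ and the phases with $v\le0$ count as zero. The error is at most an absolute constant times $v_0+(1+B)\omega$, however large $U$ is. In the steady case we prove an expression so far derived only formally, compute its first correction, and extend it to every direction of propagation. In the unsteady case, a fixed frequency lowers the coefficient of $U/\log U$ by up to one half, the steady speed is overtaken at $\omega$ of order $\sqrt U$, and the growth becomes linear when $\omega$ is a small fixed fraction of $U$.
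\end{abstract}
\maketitle

\section{Introduction}

How fast a reaction front advances through a stirred fluid is a basic question in combustion and in autocatalytic chemistry \cite{Peters,XYR}. When the reaction is fast and does not alter the flow, the front is a line that is carried by the velocity field ${\bf u}$ and moves along its normal with a bare speed $v_0$. It is the zero level of a function $G$, positive in the burnt region, which obeys \cite{KAW}
\begin{equation}
\partial_tG+{\bf u}\cdot\nabla G=v_0|\nabla G| .
\end{equation}
The mean front speed $\vf$ is rarely known in closed form. A standard test case is the array of convection rolls \cite{SG}
\begin{equation}
u_x=U\sin(x+B\sin\omega t)\cos y,\qquad
u_y=-U\cos(x+B\sin\omega t)\sin y ,
\label{flow}
\end{equation}
which is steady for $B=0$ and has chaotic particle paths when the rolls oscillate.

For the steady flow, Cencini, Torcini, Vergni and Vulpiani \cite{CTVV} obtained the law $\vf\sim U/\log U$ from a one-dimensional model with a numerically determined coefficient, in agreement with a lower bound of Oberman \cite{Oberman}. Xin and Yu \cite{XY13} proved sharp bounds, which give $\vf=\pi U/[2\log(U/v_0)+O(1)]$ and so leave an uncertainty of order $U/\log^2U$. Tzella and Vanneste \cite{TV} then found $\vf\simeq\pi U/[2\log(8U/\pi v_0)]$ by formal matched asymptotics, assuming that the fastest path is periodic. They estimated the relative error to be of order $(v_0/U)^2$.

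Much less is known when the rolls oscillate. The simulations of Ref.~\cite{CTVV} showed that $\vf$ can lie above or below its steady value and that it locks to the frequency. Locking was later studied in experiments \cite{PS}, in further computations \cite{LXY} and through invariant manifolds \cite{LMM}. The best rigorous estimate known to us is the upper bound $\vf=O(U/\log U)$ of Jing, Xin and Yu \cite{JXY}, in which the time dependence is held fixed as $U$ grows. We know of no asymptotic formula, formal or rigorous, for this case.

Here we prove one formula that covers both cases. Let $U,\omega>0$ and $v_0,B\ge0$, and set
\begin{equation}
v(t)=v_0+B\omega\cos\omega t,\qquad
V=\frac{\omega}{2\pi}\int_{\{0\le t\le2\pi/\omega,\ v(t)>0\}}\frac{\pi U\,dt}{2\log[8U/\pi v(t)]} .
\end{equation}
\emph{There are absolute constants $c,C>0$ such that, whenever $0<v_0+B\omega\le cU$,}
\begin{equation}
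|\vf-V|\le C\left(\omega+\frac{v_0+B\omega}{\log[U/(v_0+B\omega)]}\right).
\label{main}
\end{equation}
No relation among $v_0$, $B$ and $\omega$ is required, and $v_0=0$ is allowed. For the steady flow we go further: \emph{if $B=0$ and $\epsilon=v_0/U\to0$, then}
\begin{equation}
\vf=\frac{\pi U}{2\log(8/\pi\epsilon)}\left[1-\frac{8+\pi^2}{16}\,\epsilon^2+O\!\left(\frac{\epsilon^2}{\log(1/\epsilon)}\right)\right].
\label{steady}
\end{equation}
This proves the expression of Ref.~\cite{TV} and supplies its first correction.

Some of the ingredients come from earlier work. Steering the path constantly along $x$ is the leading-order strategy of Ref.~\cite{TV}. The arrest of a front by an opposing wind larger than $v_0$ is known for steady winds \cite{SS,TV}. Adiabatic estimates near separatrices are classical \cite{CET}, and reflection symmetries were used to construct ballistic orbits in Ref.~\cite{MXYZ}. The new steps are a bound on the time needed to cross a cell that holds for every path, and an orbit that nearly attains it even when $v_0$ is too small for any steering.

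Section~\ref{sec2} gives the bound on the crossing time. Sections~\ref{sec3} and \ref{sec4} treat the steady and the oscillating flow, and Section~\ref{sec5} collects some remarks. Two technical estimates are proved in the Appendices.

\section{Travel times in the geometrical optics limit}
\label{sec2}

Let the half-plane $x\le0$ be burnt at $t=0$. By the Huygens principle, the burnt region at time $t$ consists of the end points of the Lipschitz paths that start in this half-plane and satisfy $|\dot{\bf r}-{\bf u}|\le v_0$ \cite{XYR}. We call a path with this property admissible. If $x_M(t)$ is the largest abscissa of the burnt region, then
\begin{equation}
\vf=\lim_{t\to\infty}x_M(t)/t .
\end{equation}
The limit exists because $x_M(2\pi n/\omega)+2\pi$ is subadditive in $n$. For $v_0>0$ it is the speed given by homogenization theory \cite{XY10,CNS}. The mean velocity along $x$ of any admissible path is a lower bound for $\vf$.

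We measure time in units of $1/U$ and write $x$ for $x+B\sin\omega t$, which does not affect mean velocities. Define
\begin{equation}
\epsilon=\frac{v_0}U,\quad \Omega=\frac\omega U,\quad \beta=B\Omega,\quad
\delta=\epsilon+\beta,\quad \ell=\log\frac1\delta,\quad w(t)=\epsilon+\beta\cos\Omega t ,
\end{equation}
and put $g(w)=1/[2\log(8/\pi w)]$ for $w>0$ and $g(w)=0$ for $w\le0$. The admissible paths are the solutions of
\begin{equation}
\dot x=\sin x\cos y+\beta\cos\Omega t+\epsilon\alpha_1,\qquad
\dot y=-\cos x\sin y+\epsilon\alpha_2,\qquad |\boldsymbol\alpha(t)|\le1 .
\label{control}
\end{equation}
Those with $\boldsymbol\alpha\equiv(1,0)$ will be called \emph{drift orbits}. Throughout, $c$, $C$ and the constants implied by $O(\cdot)$ are absolute and may change from line to line.

Admissibility is preserved by $y\to-y$, by $y\to y+2\pi$ and by $(x,y)\to(x+\pi,\pi-y)$. Hence a path may be folded into $0\le y\le\pi$, and all the strips $|x-n\pi|\le\pi/2$ are equivalent. A \emph{passage} is a piece of admissible path that stays in one strip and joins its left edge to its right edge. A path that advances by $D$ contains at least $D/\pi-2$ non-overlapping passages.

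The following estimate underlies all our upper bounds. Let $0<\delta<1/2$ and $\kappa=1+\delta/2$. Consider a passage of duration $T$ through $|x|\le\pi/2$, and let $\bar w$ be the maximum of $w$ during it. Let $(0,Y)$ be any point at which it meets $x=0$, and define $\chi\in(0,\pi)$ by $\kappa\cos\chi=\cos Y$. \emph{Then $\bar w>0$ and}
\begin{equation}
(1+\delta)\,T\ \ge\ \log\frac{16}{\bar w^2\chi(\pi-\chi)}\ \ge\ \frac1{g(\bar w)} .
\label{passage}
\end{equation}

To prove this, set $z=\tan(x/2)$ and $\zeta=\cos y$. From Eq.~(\ref{control}),
\begin{equation}
\dot z\le\zeta z+\tfrac12\bar w(1+z^2),\qquad
\dot\zeta\le1-\zeta^2+\epsilon\le\kappa^2-\zeta^2 .
\label{ric}
\end{equation}
If $\bar w\le0$, the first inequality keeps $z$ negative, so $\bar w>0$. Put the origin of time at the chosen crossing and let $\tanh a=\cos\chi$. The second inequality gives $\zeta\le\bar\zeta=\kappa\tanh(\kappa t+a)$ for $t\ge0$. Therefore $z_+=\max(z,0)\le1$ satisfies both
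\[
\dot z_+\le\bar\zeta z_++\bar w
\qquad\text{and}\qquad
\dot z_+\le(\bar\zeta+\bar w/2)z_++\bar w/2 .
\]
Integrate up to the exit time $T_+$, at which $z=1$. With $A=\kappa T_++a$ and $J=\cosh A\int_a^Ads/\cosh s$ we obtain
\begin{equation}
1\le\bar wJ,\qquad 1\le\tfrac12\bar w\,e^{\bar wT_+/2}J .
\label{two}
\end{equation}
If $A\le0$, then $J\le2e^A\cosh A\le2$, which contradicts the first inequality. So $\rho=e^{-A}<1$. Since $\int_a^\infty ds/\cosh s=\chi$ and $2(1+\rho^2)\arctan\rho\ge\pi\rho^2$,
\[
J=\tfrac12e^A(1+\rho^2)(\chi-2\arctan\rho)\le\tfrac12e^A\chi .
\]
The second inequality in (\ref{two}) now gives $(1+\delta)T_++a\ge\log(4/\bar w\chi)$.

The inequalities (\ref{ric}) are invariant under $(z,\zeta,t)\to(-z,-\zeta,-t)$, which sends $a$ to $-a$ and $\chi$ to $\pi-\chi$. The time $T_-$ spent before the crossing thus obeys $(1+\delta)T_--a\ge\log[4/\bar w(\pi-\chi)]$. Adding the two bounds and using $\chi(\pi-\chi)\le\pi^2/4$ proves (\ref{passage}).

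\section{Stationary cellular flow}
\label{sec3}

For $B=0$ we have $w=\delta=\epsilon$, and Eq.~(\ref{passage}) gives at once
\begin{equation}
\vf\le\frac{\pi(U+v_0)}{2\log(8U/\pi v_0)}\qquad\text{for all }U>2v_0>0 .
\label{explicit}
\end{equation}
To obtain Eq.~(\ref{steady}) we compute the travel time of the drift orbits and then show that no path does appreciably better. From now on $\delta$ is small.

Drift orbits conserve $\Psi=\sin x\sin y+\epsilon y$. Let $\tau(Y)$ be the time that the orbit through $(0,Y)$ takes to reach $x=\pi/2$, for $\pi/3\le Y\le2\pi/3$. On this orbit $\dot y=-[\sin^2y-\epsilon^2(Y-y)^2]^{1/2}$. The function $s=\sin y/(Y-y)$ increases on $[0,Y)$, and in this variable
\begin{equation}
\tau(Y)=\int_\epsilon^\infty\frac{h(s)\,ds}{\sqrt{s^2-\epsilon^2}},\qquad
h(s)=-\frac d{ds}\log[Y-y(s)] .
\end{equation}
Inverting, $y=sY/(1+s)+s^3Y^3/6+O(s^4)$, so $h=1-s+(1+Y^2/2)s^2+O(s^3)$. At large $s$ we have $h=O(1/s)$.

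Split the integral at $s=1$. On $[\epsilon,1]$ the three Taylor terms contribute $\log(2/\epsilon)$, $-1$ and $(1+Y^2/2)(1+\epsilon^2\ell)/2$, up to $O(\epsilon^2)$. In the Taylor remainder and on $s\ge1$ one may set $\epsilon=0$ at a cost $O(\epsilon^2)$. The terms independent of $\epsilon$ add up to $\log2+\lim_{\mu\to0}[\log\mu+\int_\mu^\infty h\,ds/s]$, which is elementary because $h\,ds/s=dy/\sin y$. The result, uniform in $Y$, is
\begin{equation}
\tau(Y)=\tau_1(Y)+O(\epsilon^2),\qquad
\tau_1(Y)=\log\frac{4\tan(Y/2)}{\epsilon Y}+\frac{2+Y^2}4\,\epsilon^2\ell .
\label{tau}
\end{equation}
The symmetry $(x,y,t)\to(-x,\pi-y,-t)$ shows that the drift orbit through $(0,\pi/2)$ crosses every strip in the time
\begin{equation}
T_0=2\tau(\pi/2)=2\log\frac8{\pi\epsilon}+\Big(1+\frac{\pi^2}8\Big)\epsilon^2\ell+O(\epsilon^2).
\label{T0}
\end{equation}
Hence $\vf\ge\pi U/T_0$.

Conversely, take a passage of duration $T\le T_0$, folded into $0\le y\le\pi$. Let $Y_1$ and $Y_2$ be the ordinates of its first and last points on $x=0$, and let $\Delta$ be the time between them. Equation~(\ref{passage}) gives $\chi(\pi-\chi)\ge\pi^2/4-C\epsilon\ell$ at both points, so $Y_1,Y_2\in[\pi/3,2\pi/3]$.

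In Appendix~\ref{appA} we show that the time from $(0,Y_2)$ to the exit is at least $\tau(Y_2)-C\epsilon^2$. By the symmetry just used, the time before $(0,Y_1)$ is at least $\tau(\pi-Y_1)-C\epsilon^2$. On $[\pi/3,2\pi/3]$ we have $|\tau_1'|\le0.7$, while $|Y_2-Y_1|\le(1+\epsilon)\Delta$. It follows that $\Delta+\tau_1(Y_2)\ge\tau_1(Y_1)$, and so
\[
T\ge\tau_1(Y_1)+\tau_1(\pi-Y_1)-C\epsilon^2
=\log\frac{16}{\epsilon^2Y_1(\pi-Y_1)}+\Big(1+\frac{Y_1^2+(\pi-Y_1)^2}4\Big)\epsilon^2\ell-C\epsilon^2 .
\]
Both terms that depend on $Y_1$ are smallest at $Y_1=\pi/2$. Every passage therefore lasts at least $T_0-C\epsilon^2$, and
\begin{equation}
\frac{\pi U}{T_0}\le\vf\le\frac{\pi U}{T_0-C\epsilon^2}.
\end{equation}
Together with Eq.~(\ref{T0}) this proves Eq.~(\ref{steady}).

\subsection{Effect of the front orientation}

Let $\vf({\bf n})$ be the speed of an initially flat front with unit normal ${\bf n}$. The bounds of Ref.~\cite{XY13} determine it up to an additive constant next to $2\log(1/\epsilon)$. This constant turns out to be the same in all directions:
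\begin{equation}
\vf({\bf n})=\frac{\pi U(|n_x|+|n_y|)}{2\log(8/\pi\epsilon)+O(\sqrt\epsilon)} .
\label{dir}
\end{equation}
The steady flow is invariant under $x\to-x$, under $y\to-y$ and under $(x,y)\to(y,x+\pi)$. Thus (\ref{explicit}) bounds the modulus of both components of the mean velocity of any path, which gives the upper bound in (\ref{dir}).

For the lower bound, follow the drift orbit from $(0,\pi/2)$ until it meets the diagonal $x=y$. This happens at $y_d=\sqrt{\pi\epsilon/2}+O(\epsilon)$. On this arc $\cos x=1+O(\epsilon^2/y^2)$, so it takes the time
\[
\int_{y_d}^{\pi/2}\frac{dy}{\cos x\sin y}=\frac12\log\frac8{\pi\epsilon}+O(\sqrt\epsilon).
\]
The reflections $(x,y,t)\to(y,x,-t)$ and $(x,y,t)\to(\pi-x,-y,-t)$ preserve admissibility. They continue the arc first to $(\pi/2,0)$ and then to $(\pi,-\pi/2)$. The translation by $(\pi,-\pi)$ is a symmetry, so this path can be repeated indefinitely, each step taking four times the time above. Its mirror images run along the other diagonals, and the best of the four gives (\ref{dir}).

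\section{Non-stationary cellular flow}
\label{sec4}

We now prove Eq.~(\ref{main}). Let $H=\pi/\Omega$ be half a period, and set
\begin{equation}
M=\int_0^Hg(w(t))\,dt,\qquad R=1+\frac\delta{\Omega\ell}.
\end{equation}
Since $V=\omega M$, the claim is that $|\vf/\omega-M|\le CR$. In other words, $M$ is the number of cells gained in half a period, up to $O(R)$. Note that $g(w)\le1/(2\ell)$, so $\delta M\le CR$.

Let $t_0$ be the first zero of $w$ in $[0,H]$, or $t_0=H$ if there is none. For $0\le t<t_0$ put $r=t_0-t$ and $m(t)=\max_{[t,t_0]}|\dot w|$. Then
\begin{equation}
m(t)\le\frac{2w(t)}r,\qquad
\int_t^{t_0}|\ddot w|\,dt'\le2m(t),\qquad
w(t)\ge\frac{\delta\,\Omega^2r^2}{30}.
\label{wfacts}
\end{equation}
The first two bounds hold because $|\dot w|$ is concave on $[0,H]$ and $\int_t^{t_0}|\dot w|\,dt'\le w(t)$. For the third, if $\beta\le\epsilon/2$ then $w\ge\delta/3$ and $\Omega r\le\pi$. Otherwise $\beta\ge\delta/3$ and $w\ge\beta(1-\cos\Omega r)$.

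We set aside a short interval before $t_0$, where $w$ may be too small. Define
\begin{equation}
r_*=K\ell+\delta/\Omega,\qquad t_*=t_0-r_* ,
\end{equation}
where $K\ge1$ is an absolute constant fixed in Appendix~\ref{appB}. Then
\begin{equation}
\frac{\delta^3}{30}\le w\le\delta\quad\text{on }[0,t_*],\qquad
\int_{\max(t_*,0)}^Hg(w)\,dt\le\frac{r_*}{2\ell}\le CR .
\label{cut}
\end{equation}

\subsection{Upper bound: counting the passages}

Consider non-overlapping passages contained in $[0,H]$, with starting times $s_1<s_2<\cdots$, and let $g_n=g(w(s_n))$. Since $w$ is non-increasing, Eq.~(\ref{passage}) gives $s_n<t_0$ and
\[
s_{n+1}-s_n\ge\frac1{(1+\delta)g_n}\ge\ell .
\]
At most $1+r_*/\ell\le CR$ of these passages start after $t_*$. Suppose that $N\ge1$ of them start in $[0,t_*]$. By (\ref{cut}) the ratio $g_1/g_N$ is bounded. Using $\xi\ge1+\log\xi$,
\[
(1+\delta)M\ge(1+\delta)\sum_{n<N}(s_{n+1}-s_n)g_{n+1}
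\ge\sum_{n<N}\frac{g_{n+1}}{g_n}\ge N-1-\log\frac{g_1}{g_N}\ge N-C .
\]
So $[0,H]$ contains at most $M+CR$ passages. The same count, read backwards in time, applies to the half-periods in which $w$ increases. At most one passage straddles the end of each half-period. Therefore $\vf\le\pi U(M+CR)/H=\omega(M+CR)$.

\subsection{Lower bound: a ballistic orbit}

The lower bound is attained with drift orbits alone. With $q=\pi/2-y\in[-\pi/2,\pi/2]$ they obey
\begin{equation}
\dot x=\sin x\sin q+w(t),\qquad \dot q=\cos x\cos q ,
\label{drift}
\end{equation}
and the quantity
\begin{equation}
E=\sin x\cos q-wq\qquad\text{satisfies}\qquad \dot E=-\dot w\,q .
\label{E}
\end{equation}
An orbit on the line $q=\pi/2$ cannot cross $x=\pi/2$ leftwards or $x=3\pi/2$ rightwards, because $|w|<1$. This shows that $\vf\ge0$. By (\ref{cut}) we may then assume $t_*>0$.

For frozen $w>0$, a channel of open streamlines winds between the vortices, and its central streamline is $E=0$. In Appendix~\ref{appB} we prove that an orbit can follow this streamline while $w$ varies. Precisely, \emph{there is a drift orbit with $x(0)=\pi/2$ that reaches $x=\pi/2+N\pi$ by the time $t_*$, for an integer $N\ge M-CR$.} We may assume $N\ge1$.

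This is not yet enough, because the orbit may be swept back when $w$ turns negative. We therefore look for an orbit that keeps the ground gained. For the orbit starting from $(\pi/2,q_0)$ let
\[
F(q_0)=\max_{0\le t\le H}x(t).
\]
The function $F$ is continuous. It is smaller than $3\pi/2$ at $q_0=\pi/2$, and it is at least $\pi/2+N\pi$ on the orbit just found. Hence $F(q_0)=\pi/2+N\pi$ for some $q_0$.

We claim that this maximum is attained at $t=H$. If it were attained at an interior time, we would have $\dot x=0$ and $|\sin x|=1$ there. Then $|\sin q|\le\delta$, and $|E|\ge1-C\delta$. But the orbit has earlier crossed $x=\pi$, where $|E|\le\pi\delta/2$. By (\ref{E}), $E$ varies by at most $\pi\delta$ on $[0,H]$. For small $\delta$ this is a contradiction.

Thus $x(H)=\pi/2+N\pi$. Since $w$ is even about $t=H$, the system (\ref{drift}) is invariant under $(x,q,t)\to((2N+1)\pi-x,q,2H-t)$. By uniqueness this reflection maps our orbit to itself, so
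\[
x(2H)=x(0)+2\pi N,\qquad q(2H)=q(0).
\]
The orbit repeats in every period of the flow, and its speed is $N\omega$. Hence $\vf\ge\omega(M-CR)$, which completes the proof of Eq.~(\ref{main}).

\subsection{Dependence of the front speed on the frequency}

Equation~(\ref{main}) determines the growth law in three regimes. In each we take $v_0>0$ and $B>0$ fixed and let $U\to\infty$.

If $\omega$ is also fixed, dominated convergence gives
\begin{equation}
\vf\sim\Theta\,\frac{\pi U}{2\log U},\qquad
\Theta=\begin{cases}1,&B\omega\le v_0,\\[1mm]
1-\dfrac1\pi\arccos\dfrac{v_0}{B\omega},&B\omega>v_0 .\end{cases}
\end{equation}
For the flow (\ref{flow}), the upper bound of Ref.~\cite{JXY} thus has the right order, and this is its exact constant. The factor $\Theta$ is the fraction of time during which $v(t)>0$. It departs from $1$ at the sharp threshold $B\omega=v_0$ and decreases towards $1/2$.

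Next let $\omega$ be proportional to $U^\gamma$, with $0<\gamma<1$. Put $\Lambda=\log(8U/\pi B\omega)$ and $X=-\log(\cos\omega t+v_0/B\omega)$. The integrand of $V$ is proportional to $1/(\Lambda+X)=1/\Lambda-X/\Lambda^2+O(X^2/\Lambda^3)$. The mean of $-\log\cos$ over $(-\pi/2,\pi/2)$ is $\log2$, and both $v_0/B\omega$ and $\omega/U$ decay as powers of $U$. Hence
\begin{equation}
\vf=\frac{\pi U}{4\log(16U/\pi B\omega)+o(1)}\sim\frac{\pi U}{4(1-\gamma)\log U}.
\label{gamma}
\end{equation}
Two effects compete. The front is halted half of the time, but in the other half the motion of the rolls carries it across the separatrices faster than $v_0$ could. Comparison with Eq.~(\ref{steady}) shows that the oscillation slows the front for $\gamma<1/2$ and speeds it up for $\gamma>1/2$. The two effects balance at
\begin{equation}
B\omega\sim\sqrt{32\,Uv_0/\pi}.
\end{equation}

Finally let $\omega=\Omega U$ with $\Omega$ small and fixed, which is the scaling used in the simulations of Ref.~\cite{CTVV}. By (\ref{main}), every limit point of $\vf/U$ lies within $C(1+B)\Omega$ of the time average of $\pi g(B\Omega\cos\Omega t)$. By the same expansion, it has the form
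\begin{equation}
\frac{\pi}{4\log(16/\pi B\Omega)+o(1)}\qquad(\Omega\to0).
\label{linear}
\end{equation}
For small $\Omega$ this is positive, so the front speed grows linearly in $U$. Since (\ref{main}) also holds at $v_0=0$, the same expression gives the largest drift velocity of passive tracers, in units of $U$.

\section{Final remarks}
\label{sec5}

In a strong cellular flow the front speed is set, at each instant, by the net speed $v(t)$ at which the front can cross the vertical separatrices. Equation~(\ref{main}) makes this precise with an error that does not grow with $U$. For steady rolls, Eqs.~(\ref{steady}) and (\ref{dir}) contain no adjustable parameter. For oscillating rolls, both the slowing and the acceleration of the front follow from the same formula.

Some questions remain open. The error $O(\omega)$ is as large as the gap between consecutive integer multiples of $\omega$, so Eq.~(\ref{main}) does not resolve the locking plateaus. It gives no information when $\omega$ is comparable to $U$. We have not computed the constants $c$ and $C$, and we make no quantitative comparison with simulations at moderate $U$. The lower bound uses the time-reversal symmetry of the oscillation, and a general waveform would need another argument.

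\appendix

\section{Near optimality of the drift orbits}
\label{appA}

Let $B=0$. Suppose that an admissible path starts at $(0,Y)$ at $t=0$, with $\pi/3\le Y\le2\pi/3$, stays in $[0,\pi/2]\times[0,\pi]$, and reaches $x=\pi/2$ at time $T_+$. We show that $T_+\ge\tau(Y)-C\epsilon^2$. We may assume that $T_+\le\tau(Y)\le\ell+C$.

The function $\psi=\sin x\sin y$ satisfies $|\dot\psi|\le\epsilon|\nabla\psi|\le\epsilon$ along the path, and $\dot x\le x+\epsilon$. Integrating the first inequality from $0$ and the second up to $T_+$ gives
\begin{equation}
\Psi\le\epsilon(t+\pi),\qquad
x+\epsilon\ge\tfrac\pi2e^{t-T_+}\ge c\,\epsilon\,e^t .
\label{apriori}
\end{equation}
The path cannot cross $y=3\pi/4$, since there $x=O(\epsilon\ell)$ and $\dot y<0$. It therefore stays in
\[
\mathcal D=\{0\le x\le\pi/2,\ 0\le y\le3\pi/4,\ \Psi\le c_1\},
\]
where $c_1$ is a small absolute constant.

Now consider a drift orbit starting in $\mathcal D$. It remains in $\mathcal D$ until it reaches $x=\pi/2$, and $y$ does not increase. Where $x\le\pi/3$ we have $\dot y\le-cy$. Where $x\ge\pi/3$, $y$ is small and $\dot x\ge1/2$. Also $\dot x\ge\epsilon$ once $y\le\pi/2$. So the orbit meets $x=\pi/2$ transversally, after a time $\Phi(x,y)$ that is smooth on $\mathcal D$. Moreover, integrating up to arrival,
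\begin{equation}
\int_t\sin^ky\,dt'\le C\sin^ky(t),\qquad k=1,2 .
\label{decay}
\end{equation}

The vector ${\bf p}=-\nabla\Phi$ satisfies ${\bf p}\cdot\dot{\bf r}=1$ on drift orbits. Differentiating this identity gives
\[
\dot p_1=-p_1\cos x\cos y-p_2\sin x\sin y,\qquad
\dot p_2=p_1\sin x\sin y+p_2\cos x\cos y .
\]
For $y>0$ put $P=p_1/\sin y$ and $Q=p_2\sin y$. Then
\[
\dot P=-p_2\sin x,\qquad \dot Q=P\,\psi\sin^2y .
\]
At arrival $Q=0$, and $P$ equals $P_1=1/[(\cos y+\epsilon)\sin y]\le C/\Psi$.

Go backwards from arrival. As long as $P>0$ we have $Q\le0$, and hence $P\le P_1$. Since $\psi\le\Psi$, Eq.~(\ref{decay}) gives first $|p_2|\le CP_1\Psi\sin y$ and then $P_1-P\le CP_1\Psi$. If $c_1$ is small, $P$ therefore stays in $[P_1/2,P_1]$. Using $\Psi\ge(\sin x+\epsilon)\sin y$, we conclude that
\begin{equation}
0<p_1\le\frac C{x+\epsilon},\qquad |p_2|\le C\Psi p_1
\label{grad}
\end{equation}
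throughout $\mathcal D$. On $y=0$ these bounds also hold, since there ${\bf p}=(1/(\sin x+\epsilon),0)$.

Along the original path, Eqs.~(\ref{apriori}) and (\ref{grad}) yield
\[
-\dot\Phi=1+\epsilon({\bf p}\cdot\boldsymbol\alpha-p_1)
\le1+\frac{\epsilon\,p_2^2}{2p_1}
\le1+C\epsilon^2(t+\pi)^2e^{-t}.
\]
Integration over $[0,T_+]$ gives $\tau(Y)=\Phi(0,Y)\le T_++C\epsilon^2$.

\section{Adiabatic motion in the channel}
\label{appB}

Here we construct the fast orbit used in Section~\ref{sec4}. All orbits solve Eq.~(\ref{drift}).

\emph{Pointwise bounds.} Suppose that at some instant $w>0$ and $|E|\le w/2$. Then $|q|<\pi/2$ and $|\sin x|\cos q=|wq+E|\le3w$. The product $\sin x\sin q=(wq+E)\tan q$ can be negative only if $|q|\le1/2$, and it is then at least $-w/2$. Thus $\dot x\ge w/2$. Since $1-|\sin q|\le\cos q$, we also get
\begin{equation}
\big|\dot x-|\sin x|\big|\le5w,\qquad\text{and hence}\qquad \dot x\ge c\,(|\sin x|+w).
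\label{xdot}
\end{equation}
If $|\sin x|>6w$, then $|q|>1$ and $q$ has the sign of $\sin x$. In all cases, therefore,
\begin{equation}
\Big|q-\frac\pi2\,{\rm sgn}\sin x\Big|\le\frac{Cw}{|\sin x|}.
\label{qsign}
\end{equation}

\emph{One passage.} Suppose that a passage occupies the time interval $I$, and that $|w-\bar w|+|E|\le\theta\bar w$ on $I$, with $0<\bar w\le\delta$ and $\theta\le1/4$. We claim that
\begin{equation}
|I|=\frac1{g(\bar w)}+O(\theta+\delta),\qquad \int_Iq\,dt=O(\theta+\delta).
\label{one}
\end{equation}
By symmetry we may take the strip $|x|\le\pi/2$. The variable $\eta=\log[(1+\sin q)/\cos q]$ obeys $\dot\eta=\cos x$, so $dt=d\eta+(1-\cos x)\,dt$.

At the two edges $|q|=\pi/2+O(\delta)$ and $\cos q=|wq+E|$. Hence $\eta=\pm\log(4/\pi\bar w)+O(\theta+\delta)$ at $x=\pm\pi/2$. By (\ref{xdot}), $|1/\dot x-1/|\sin x||\le C\delta/\sin^2x$, while $1-\cos x\le\sin^2x$. On each half of the strip, therefore,
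\begin{equation}
\int(1-\cos x)\,dt=\int_0^{\pi/2}\tan\frac x2\,dx+O(\delta)=\log2+O(\delta).
\label{half}
\end{equation}
Adding these contributions gives the first part of (\ref{one}).

For the second part, $q$ is a bounded odd function of $\eta$, so $\int q\,d\eta=O(\theta+\delta)$. In $\int q(1-\cos x)\,dt$ we may replace $q$ by $(\pi/2)\,{\rm sgn}\,x$ at a cost $O(\delta)$, by (\ref{xdot}) and (\ref{qsign}). The two halves then cancel up to $O(\delta)$, by (\ref{half}).

\emph{Many passages.} We next show that every orbit with $E(t_*)=0$ satisfies
\begin{equation}
|E(t)|\le C\,w(t)\,(\ell/r+\delta)\qquad\text{for }0\le t\le t_* .
\label{adia}
\end{equation}
Assume provisionally that $|E|\le w/8$ on $[t,t_*]$. By (\ref{cut}) and (\ref{xdot}), $x$ increases there, and the edges of the strips cut $[t,t_*]$ into intervals of length at most $C\ell$. Number them $I_1,I_2,\dots$ backwards from $t_*$. All except possibly the first and the last are passages, and by (\ref{passage}) these last at least $\ell$.

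Let $\bar w_n$ be the maximum of $w$ on $I_n$, let $d_n$ be its decrease across $I_n$, and let $e_n=\max_{I_n}|E|$. From (\ref{wfacts}) and (\ref{cut}),
\begin{equation}
d_n\le C\ell\,m(t),\qquad
\frac{d_n}{\bar w_n}\le\frac CK,\qquad
\sum_n\frac{d_n}{\bar w_n}\le\log\frac{w(t)}{w(t_*)}\le C\ell .
\label{dn}
\end{equation}
For large $K$, Eq.~(\ref{one}) thus applies to each passage with $\theta_n=(d_n+e_n)/\bar w_n\le1/4$.

In $\dot E=-\dot wq$, write $\dot w$ as its mean $-d_n/|I_n|$ on $I_n$ plus a deviation. By (\ref{one}), the net change of $E$ across a passage is at most
\[
\frac{Cd_n}\ell\Big(\frac{d_n+e_n}{\bar w_n}+\delta\Big)+C\ell\int_{I_n}|\ddot w|\,dt' .
\]
Inside any $I_n$, whether or not it is a passage, $E$ varies by at most $\pi d_n/2$. Summing from $t_*$, and using (\ref{wfacts}) and (\ref{dn}), we find
\[
e_j\le C\,[\ell\,m(t)+\delta w(t)]+\frac C\ell\sum_{n<j}\frac{d_n}{\bar w_n}\,e_n .
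\]
By (\ref{dn}) the coefficients in the last sum have a bounded total. The discrete Gronwall inequality gives $|E(t)|\le C[\ell\,m(t)+\delta w(t)]$, and (\ref{wfacts}) turns this into (\ref{adia}) at the time $t$.

The constant just obtained does not depend on $K$, and $r\ge K\ell$. We now fix $K$ so large, and take $\delta$ so small, that the right side of (\ref{adia}) is at most $w/16$. The provisional assumption holds near $t_*$, and it improves itself wherever it holds. By continuity it holds down to $t=0$, which proves (\ref{adia}).

\emph{Choice of the orbit.} At time $t_*$ the set $E=0$ is the graph of a continuous $2\pi$-periodic function of $x$, because $q/\cos q$ increases from $-\infty$ to $\infty$. For orbits ending on this graph, $x(0)$ is a continuous function of $x(t_*)$, and it increases by $2\pi$ when $x(t_*)$ does. One of these orbits therefore has $x(0)=\pi/2$.

Let $N$ be the number of passages that this orbit completes in $[0,t_*]$. On each of them $r$ varies by a bounded factor, so (\ref{wfacts}) and (\ref{adia}) give $\theta_n\le C(\ell/r+\delta)$. Also $1/g(w)=1/g(\bar w_n)+O(\theta_n)$ on $I_n$. By (\ref{one}),
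\[
\int_{I_n}g(w)\,dt\le1+\frac C\ell(\theta_n+\delta)
\le1+\frac C{\ell^2}\int_{I_n}\Big(\frac\ell r+\delta\Big)dt .
\]
The incomplete interval next to $t_*$ contributes $O(1)$ to the integral of $g(w)$. Since $H/r_*\le\pi/\delta$,
\[
\int_0^{t_*}g(w)\,dt\le N+C+\frac C\ell\log\frac H{r_*}+\frac{C\delta H}{\ell^2}\le N+CR .
\]
With (\ref{cut}) this gives $N\ge M-CR$, as claimed.

\end{document}
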